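# Testing for changes in polynomial regression of growing degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximally selected likelihood ratio for a break in a polynomial trend whose degree $p$ may depend on the sample size $n$. For independent, identically distributed errors we prove a Gumbel limit theorem that covers every sequence $p=o(n)$. It holds in this whole range if and only if $P\{|\varepsilon_1|>x\}=o(x^{-8}(\log\log x)^2)$. The norming undergoes a transition when $p$ is of order $\log\log n$. For slowly growing degrees the errors may be dependent. In the special case of a fixed degree we obtain the theorem of Aue, Horváth, Hušková and Kokoszka (2008), with a corrected centering constant.

*Keywords:* change-point analysis; Darling–Erdős theorem; increasing dimension; Legendre polynomials; Pickands constants

## 1. Introduction

When a polynomial is used to describe a smooth trend, its degree is usually increased with the length of the record. This paper is concerned with testing the stability of such a trend. The observations follow

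$$y_i=\mathbf x_i^T\boldsymbol\beta_i+\varepsilon_i,\qquad \mathbf x_i=(1,i/n,\ldots,(i/n)^p)^T,\qquad 1\le i\le n,\tag{1.1}$$

where $p=p_n$, and the hypotheses are

$$H_0:\ \boldsymbol\beta_1=\cdots=\boldsymbol\beta_n,$$

$$H_A:\ \boldsymbol\beta_1=\cdots=\boldsymbol\beta_{k^*}\ne\boldsymbol\beta_{k^*+1}=\cdots=\boldsymbol\beta_n\quad\text{for some unknown }k^*.$$

For fixed $p$ the problem goes back to MacNeill (1978), who used partial sums of residuals. Limits of the type found by Darling and Erdős (1956) were obtained for maximum-type statistics by Jarušková (1998, 1999) and Albin and Jarušková (2003). The closest work to ours is Aue *et al.* (2008), which treats the untrimmed likelihood ratio for any fixed $p$. The statistic is there reduced to stochastic integrals of Legendre polynomials, whose extremes are studied in Aue *et al.* (2009). Aue *et al.* (2012) allow more general trending regressors, still fixed in number.

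Two other lines of research are related. For normalized partial sums, Einmahl (1989) found the exact moment condition in the Darling–Erdős theorem; see Dierickx and Einmahl (2018) for vectors of fixed dimension. Break tests in growing dimension are studied by Jirak (2012), Chan *et al.* (2013) and Boniece *et al.* (2022) for vector observations. Gupta and Seo (2023, 2025) treat regressions with increasingly many covariates. Their break fraction is bounded away from 0 and 1, and their partial design matrices grow linearly in time, which excludes (1.1). We know of no limit theorem for the untrimmed statistic in (1.1) with $p\to\infty$.

We give such a theorem for all $p=o(n)$ and determine the exact moment condition. Two effects arise that have no counterpart for fixed degree. First, high excursions of the likelihood ratio process are locally Brownian only if $p\ll\log\log n$. If $p\gg\log\log n$, they are governed by fractional Brownian motion with Hurst index $1/4$, and a family of non-Gaussian processes connects the two cases. Second, for $k\le p^2$ the last of $k$ observations has leverage bounded away from zero. The largest of $p^2$ squared errors therefore competes with fluctuations of order about $\sqrt p$, and this leads to eighth moments.

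Section 2 contains the results, and Section 3 explains their use. In Section 4 the statistic is reduced to a stationary process, whose extremes are analyzed in Section 5. The proofs are completed in Section 6.

## 2. Assumptions and main results

Put $d=p+1$. Let $\mathbf P_k$ be the orthogonal projection of $\mathbb R^n$ onto the vectors that agree with a polynomial of degree at most $p$ on the first $k$ indices and vanish elsewhere. Let $\tilde{\mathbf P}_k$ be its analogue for the last $k$ indices. For $d\le k\le n-d$, the matrix $\mathbf R_k=\mathbf P_k+\tilde{\mathbf P}_{n-k}-\mathbf P_n$ is a projection of rank $d$. Allowing a break after time $k$ reduces the residual sum of squares by $|\mathbf R_k\mathbf y|^2$. For normal errors with known variance $\sigma^2$, the likelihood ratio test is thus based on

$$T_n=\max_{d\le k\le n-d}T_{n,k},\qquad T_{n,k}=\sigma^{-2}|\mathbf R_k\mathbf y|^2.\tag{2.1}$$

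This is the statistic (2.2) of Aue *et al.* (2008).

The norming involves a constant of Pickands type. Given a process $Z$ and an independent standard exponential variable $\mathcal E$, set

$$F_\delta[Z]=\delta^{-1}P\{\mathcal E+Z(j\delta)\le0\text{ for all }j\ge1\}.$$

Let $B_{\alpha/2}$ be fractional Brownian motion with Hurst index $\alpha/2$. Albin and Choi (2010) show that the classical Pickands constant is

$$\mathcal H_\alpha=\lim_{\delta\downarrow0}F_\delta[\sqrt2B_{\alpha/2}(t)-t^\alpha].\tag{2.2}$$

It is well known that $\mathcal H_1=1$.

Let $B$ be a two-sided Brownian motion and $g(y)=J_1(2\sqrt y)/\sqrt y$, where $J_1$ is the Bessel function. For $1<\rho<\infty$ and $a=1-1/\rho$, define

$$Y_\rho(\tau)=\sqrt\rho\int_{-\infty}^0g(\tau-x)\,\mathrm dB(x)+\int_0^\tau g(\tau-x)\,\mathrm dB(x),$$

$$Z_\rho(t)=a\int_0^{t/(\rho a^4)}Y_\rho\,\mathrm dB+\frac a2\int_0^{t/(\rho a^4)}(1-Y_\rho^2(\tau))\,\mathrm d\tau .$$

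**Proposition 2.1.** *The limit $F(\rho)=\lim_{\delta\downarrow0}F_\delta[Z_\rho]$ exists. It extends to a continuous function $F:[1,\infty]\to(0,\infty)$ with $F(1)=\mathcal H_{1/2}/\pi^2$ and $F(\infty)=1/2$.*

Write $\Lambda=\log(n/d)$ and $L=\log\Lambda$. Let $\rho_n>1$ solve

$$\rho_n-1-\log\rho_n=2L/d,$$

and set

$$a_n=1-\frac1{\rho_n},\qquad \gamma_d=\frac{(d/(2e))^{d/2}}{\Gamma(d/2)},\qquad b_n=(\rho_n-1)d+2\log\big(2F(\rho_n)a_n^3d\gamma_d\big).$$

Our main result is as follows.

**Theorem 2.1.** *Let $\varepsilon_1,\varepsilon_2,\ldots$ be independent and identically distributed with mean zero and variance $\sigma^2\in(0,\infty)$, and let $H_0$ hold. If*

$$P\{|\varepsilon_1|>x\}=o\big(x^{-8}(\log\log x)^2\big)\qquad(x\to\infty),\tag{2.3}$$

*then, for every sequence $p=o(n)$ and all $x$,*

$$\lim_{n\to\infty}P\{a_nT_n\le x+b_n\}=\exp(-2e^{-x/2}).\tag{2.4}$$

*Conversely, if (2.4) holds for the single sequence $d=\lceil\sqrt n\rceil$, then (2.3) holds.*

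For small degrees, neither independence nor high moments are needed. Suppose that for each $n$ there are independent $N(0,\sigma^2)$ variables $N_{1,n},\ldots,N_{n,n}$ such that $e_i=\varepsilon_i-N_{i,n}$ satisfy

$$\max_{1\le k\le n}k^{\Delta-1/2}\Big(\Big|\sum_{i\le k}e_i\Big|+\Big|\sum_{i>n-k}e_i\Big|\Big)=O_P(1)\tag{2.5}$$

for some $0<\Delta\le1/2$. The assumptions (2.4)–(2.6) of Aue *et al.* (2008) imply this condition, with the $N_{i,n}$ built from the increments of their two Brownian motions.

**Theorem 2.2.** *If $H_0$ and (2.5) hold and $p=o(\sqrt{\log\log n})$, then (2.4) holds.*

The norming simplifies at both ends of the range.

**Corollary 2.1.** *Suppose that $p=o(n)$ and that (2.4) holds.*

(i) *If $p$ is fixed, then*

$$P\Big\{T_n\le x+2\log\log n+d\log\log\log n-2\log\frac{\Gamma(d/2)}{d}\Big\}\to\exp(-2e^{-x/2}).$$

(ii) *If $d/L^3\to\infty$, then*

$$P\Big\{2\sqrt{L/d}\,(T_n-d)\le x+4L+3\log L+2\log\frac{8\mathcal H_{1/2}}{\pi^{5/2}}\Big\}\to\exp(-2e^{-x/2}).$$

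Theorem 2.2 of Aue *et al.* (2008) has an additional factor $2^{d/2}$ inside the last logarithm of (i), so the centering printed there is too small by $d\log2$. As a check, for $p=0$ part (i) gives the constant $-\log\pi$. This agrees with the classical result for a change in the mean (Csörgő and Horváth (1997), Theorem 1.3.1).

If $\sigma^2$ is unknown, let $\hat s_n^2=|\mathbf y-\mathbf P_n\mathbf y|^2/(n-d)$ and $T_n^*=\sigma^2T_n/\hat s_n^2$. The normal likelihood ratio statistic is then $-n\log(1-T_n^*/(n-d))$, an increasing function of $T_n^*$.

**Corollary 2.2.** *Under the assumptions of the direct part of Theorem 2.1, (2.4) also holds for $T_n^*$.*

## 3. Application of the test

By Corollary 2.2, a test of asymptotic level $\alpha$ rejects when $T_n^*$ exceeds

$$c(n,p,\alpha)=a_n^{-1}\big[b_n-2\log\big(-\tfrac12\log(1-\alpha)\big)\big].$$

We have no closed form for $F(\rho)$ when $\rho<\infty$, but the test can be carried out without it. For normal errors the null distribution of $T_n^*$ depends only on $n$ and $p$, so its quantiles can be simulated. The limit in Corollary 2.2 is continuous and does not depend on the error law. These quantiles therefore give the correct asymptotic level for all $p=o(n)$ and all errors satisfying (2.3). We make no claim about the speed of convergence.

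Under $H_A$, with $d\le k^*\le n-d$ and errors as in the direct part of Theorem 2.1, let $\lambda_n=\sigma^{-2}|(\mathbf I-\mathbf P_n)\mathrm E\mathbf y|^2$. Chebyshev's inequality gives

$$T_{n,k^*}=d+\lambda_n+O_P(\sqrt d+\sqrt{\lambda_n}).$$

The estimates in Section 6 give $c(n,p,\alpha)-d\sim(\rho_n-1)d\ge2\sqrt{dL}$. Hence the test based on $T_n$ is consistent whenever $\liminf\lambda_n/((\rho_n-1)d)>1$.

## 4. Reduction of the statistic to a stationary process

From now on $H_0$ holds and $\sigma=1$, so that $\mathbf R_k\mathbf y=\mathbf R_k\boldsymbol\varepsilon$. The positive constants $c$ and $C$ do not depend on $n$, $d$ or $k$. We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable and $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm. Put

$$\omega=\exp(L^2),\qquad r_n=\sqrt d/L.$$

Every power of $\Lambda$ is $o(\omega)$, and every power of $\omega$ is $o(n/d)$.

As in Aue *et al.* (2008), we treat the two ends of the sample separately and pass to integrals of Legendre polynomials. Since our estimates must be uniform in $d$, we replace their strong approximation by a comparison of quadratic forms. We begin with the leverages $h_{k,i}=\mathbf P_k(i,i)$.

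**Lemma 4.1.** *Let $d\le k\le l$. Every polynomial $f$ of degree at most $p$ satisfies*

$$\sum_{i=1}^{k-1}i(k-i)(f(i+1)-f(i))^2\le d^2\sum_{i=1}^kf^2(i).\tag{4.1}$$

*Moreover, for $1\le i\le k$,*

$$h_{k,i}\le\min\Big\{1,\frac{8d}{\sqrt{k\min(i,k+1-i)}}\Big\},\tag{4.2}$$

*and*

$$\sum_ih_{k,i}^2\le\sum_ih_{k,i}^{3/2}\le Cd\sqrt{d/k},\qquad\|\mathbf P_l-\mathbf P_k\|_{HS}^2\le Cd\sqrt{(l-k)/l}.\tag{4.3}$$

**Proof.** The left side of (4.1) is the quadratic form of the symmetric operator

$$f\mapsto(i-1)(k-i+1)(f(i)-f(i-1))-i(k-i)(f(i+1)-f(i)).$$

This operator maps $i^j$ to $j(j+1)i^j$ plus terms of lower degree. Its eigenvalues on the polynomials in question are thus at most $p(p+1)$, which proves (4.1).

The leverage $h_{k,i}$ is the maximum of $f^2(i)$ subject to $\sum_{j\le k}f^2(j)=1$. By symmetry, let $i\le(k+1)/2$. The set $\{i,\ldots,\lceil3k/4\rceil\}$ has at least $k/4$ elements, so $f^2\le4/k$ at one of them. Also $j(k-j)\ge ik/4$ for $i\le j<\lceil3k/4\rceil$. The Cauchy–Schwarz inequality and (4.1) give

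$$f^2(i)\le\frac4k+\sum_{i\le j<\lceil3k/4\rceil}|f^2(j+1)-f^2(j)|\le\frac4k+\frac{4d}{\sqrt{ik}}.$$

This proves (4.2), and summation gives the first part of (4.3). Finally, $\mathbf P_k\mathbf P_l=1_{[1,k]}\mathbf P_l$. Hence $\|\mathbf P_l-\mathbf P_k\|_{HS}^2=2\sum_{k<i\le l}h_{l,i}$, and (4.2) applies again. □

Let $\phi_0,\ldots,\phi_p$ be the orthonormal Legendre polynomials on $[0,1]$, and let $W$ be a Brownian motion. Define

$$X_j(s)=e^{-s/2}\int_0^{e^s}\phi_j(xe^{-s})\,\mathrm dW(x),\qquad V(s)=|\mathbf X(s)|^2=\sum_{j=0}^pX_j^2(s).$$

The process $V$ is stationary with $\chi^2_d$ marginals. Let $\Pi_s$ be the projection of $L^2(0,\infty)$ onto the polynomials of degree at most $p$ on $(0,e^s]$. Then $V(s)=d+I_2(\Pi_s)$, where the double Wiener–Itô integral satisfies $\|I_2(\cdot)\|_6\le C\|\cdot\|_{HS}$. As in the last proof,

$$\|\Pi_{s+h}-\Pi_s\|^2_{HS}=2\nu(h),\qquad\nu(h)=\int_{e^{-h}}^1\sum_{j=0}^p\phi_j^2(x)\,\mathrm dx.\tag{4.4}$$

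We identify vectors with step functions on the cells $(i-1,i]$, so that $\mathbf P_k$ also acts on $L^2(0,\infty)$.

**Lemma 4.2.**

(i) *We have $\nu(h)\le\min(d^2h,Cd\sqrt h)$ and $d-\nu(h)\le Cde^{-h/2}$.*

(ii) *If $h\to0$ and $d^2h\to\infty$, then $\nu(h)\sim(2/\pi)d\sqrt h$.*

(iii) *If $k\ge2d$, then $\|\mathbf P_k-\Pi_{\log k}\|^2_{HS}\le Cd\sqrt{d/k}$.*

**Proof.** Part (i) follows from $\phi_j^2\le2j+1$ and Bernstein's bound $\phi_j^2(x)\le C/\sqrt{x(1-x)}$ (Szegő (1975), Theorem 7.3.3).

This bound and Theorem 8.21.13 of Szegő (1975) give, uniformly in $0<\vartheta\le\pi/2$,

$$\phi_j^2(\cos^2(\vartheta/2))=\frac2{\pi\sin\vartheta}\Big[1+\sin((2j+1)\vartheta)+O\big(\min\{1,(j\vartheta)^{-1}\}\big)\Big].$$

Summing over $j$ and integrating, we get $\nu(h)=d\vartheta_h/\pi+O(\sqrt{d\vartheta_h})$, where $\vartheta_h=2\arccos e^{-h/2}\sim2\sqrt h$. This proves (ii).

For (iii), rescale $(0,k]$ to $(0,1]$, and let $\bar\phi_j$ be obtained by averaging $\phi_j$ over each cell. The cell averages form a polynomial of degree $j$ in the cell index, so $\bar\phi_j$ is in the range of $\mathbf P_k$. Both projections have rank $d$, and therefore the squared norm in (iii) is at most $2\sum_j\int_0^1(\phi_j-\bar\phi_j)^2$.

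By Bernstein's bound, the first and last $d$ cells contribute at most $C\sqrt{d/k}$ to each integral. On the other cells $x(1-x)\ge d/(2k)$. By Poincaré's inequality and $\int_0^1x(1-x)\phi_j'^2=j(j+1)$, these cells contribute at most $2d/k$. □

For the rest of this section the errors are as in the direct part of Theorem 2.1. Decompose

$$|\mathbf P_k\boldsymbol\varepsilon|^2=d+U_k+D_k,\qquad U_k=\sum_{i\ne j}\mathbf P_k(i,j)\varepsilon_i\varepsilon_j,\qquad D_k=\sum_ih_{k,i}(\varepsilon_i^2-1).$$

By (2.3), all moments of order less than 8 are finite. Two applications of Burkholder's inequality give $\|U_k\|_6\le C\sqrt d$ and $\|U_l-U_k\|_6\le C\|\mathbf P_l-\mathbf P_k\|_{HS}$. Since $1/4>1/6$, dyadic chaining with (4.3), (4.4) and Lemma 4.2(i) yields, for $0<h\le1$,

$$\Big\|\max_{k\le l\le(1+h)k}|U_l-U_k|\Big\|_6+\Big\|\sup_{s\le t\le s+h}|V(t)-V(s)|\Big\|_6\le C\sqrt d\,h^{1/4}.\tag{4.5}$$

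The indices that will be discarded form the set

$$\mathcal X=\big([d,d\omega]\cup[d^2/\omega,d^2\omega]\cup[n/\omega,n]\big)\cap[d,n].$$

It is covered by $O(L^2)$ intervals of the form $[K,2K]$, so

$$\max_{k\in\mathcal X}|U_k|=O_P(L^{1/3}\sqrt d)=o_P(\sqrt{dL}).\tag{4.6}$$

The full strength of (2.3) is used only for the diagonal part.

**Lemma 4.3.** *We have $\max_{d\le k\le n}|D_k|=o_P(\sqrt{dL})$. The maximum over those $k\in[d,n]$ with $k\notin\mathcal X$ or $k\ge n-n/\omega$ is $o_P(r_n)$.*

**Proof.** Put $\eta_i=\min(1,d/\sqrt i)$. We first show that, for $K\ge d$ and $K\le k\le2K$,

$$|D_k|\le\Xi_K+8\max_{k-\sqrt k<i\le k}\eta_i\varepsilon_i^2,\qquad\text{where }\ \mathrm E\,\Xi_K\le C\sqrt d\,(d/K)^c.\tag{4.7}$$

Call $i$ *large* if $\varepsilon_i^2>K^{2/9}$. Markov's inequality gives

$$\mathrm E\varepsilon_i^21\{i\text{ large}\}\le CK^{-13/20},\qquad P\{i\text{ large}\}\le CK^{-13/20-2/9}.$$

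Define $D_k'$ like $D_k$, with $\varepsilon_i^2-1$ replaced by the centered version of $\varepsilon_i^21\{i\text{ not large}\}$. Since $h_{k,i}\le h_{k,i}^{1/2}\le C\sqrt dK^{-1/4}$, its summands are bounded by $\beta=C\sqrt dK^{-1/36}$. Taking the geometric mean of the two bounds in (4.3), we see that $|l-k|\le2^{1-j}K$ implies

$$\operatorname{Var}(D_l'-D_k')\le v_j=Cd\,2^{-j/4}(d/K)^{1/4}.$$

Also $\operatorname{Var}D_K'\le v_0$. By Bernstein's inequality, the expected maximum of the $O(2^j)$ increments at level $j$ of a dyadic chain is at most $C(\sqrt{(j+1)v_j}+(j+1)\beta)$. There are $O(\log2K)$ levels, so

$$\mathrm E\max_{K\le k\le2K}|D_k'|\le C\sqrt d\,\big[(d/K)^{1/8}+K^{-1/36}\log^22K\big].$$

The difference $D_k-D_k'$ equals $\sum_{i\text{ large}}h_{k,i}\varepsilon_i^2$ minus its mean, and the mean is at most $CdK^{-13/20}\le C\sqrt dK^{-3/20}$. We divide the large indices into three groups.

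- Those with $i\le\sqrt K$ contribute at most $\sum_{i\le\sqrt K}\varepsilon_i^21\{i\text{ large}\}$, which has mean $O(K^{-3/20})$.
- Those with $\sqrt K<i\le k-\sqrt K$ have $h_{k,i}\le h_{k,i}^{1/2}\le C\sqrt dK^{-3/8}$. They contribute at most $C\sqrt dK^{-3/8}\sum_{i\le2K}\varepsilon_i^21\{i\text{ large}\}$, which has mean $O(\sqrt dK^{-1/40})$.
- If exactly one large index lies in $(k-\sqrt K,k]$, it is covered by the maximum in (4.7). If several do, they contribute at most the sum of $\varepsilon_i^2$ over all large $i\le2K$ having another large index within distance $\sqrt K$. This sum has mean $O(K^{3/2-13/10-2/9})=O(K^{-1/45})$.

This proves (4.7). Summed over $K=2^jd$, the variables $\Xi_K$ give $O_P(\sqrt d)$, and those with $K\ge d\omega/2$ give $o_P(r_n)$.

It remains to bound $\eta_i\varepsilon_i^2$. By (2.3),

$$P\{\varepsilon_1^2>v\}\le\epsilon(v)v^{-4}(\log\log n)^2\qquad(0<v\le n),$$

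where $\epsilon(\cdot)$ is bounded, nonincreasing and tends to zero. Put $w_i=\min(d^{-2},d^2i^{-2})$. For $J\subset[1,n]$ and $0<y\le\sqrt L$ we obtain

$$P\Big\{\max_{i\in J}\eta_i\varepsilon_i^2>y\sqrt d\Big\}\le\epsilon(y)y^{-4}(\log\log n)^2\sum_{i\in J}w_i.\tag{4.8}$$

If $d>n^{2/3}$, the sum is at most $n^{-1/3}$, and both assertions follow. Otherwise $\log\log n\le2L$ for large $n$. Since $\sum_iw_i\le2$, the first assertion follows by taking for $y$ a small multiple of $\sqrt L$.

The second assertion involves only indices with $i\le d^2/\omega$, $i\ge d^2\omega/2$ or $n-2n/\omega\le i\le n$. Their weights sum to $O(1/\omega)$; for the last group use $w_i\le1/i$. Taking for $y$ a small multiple of $1/L$ makes (4.8) of order $L^6/\omega\to0$. □

Let $M_n=\sup\{V(s):0\le s\le\Lambda-2L^2\}$.

**Lemma 4.4.** *Uniformly in $u$,*

$$P\{M_n\le u-Cr_n\}-o(1)\le P\Big\{d+\max_{d\omega\le k\le n/\omega}U_k\le u\Big\}\le P\{M_n\le u+Cr_n\}+o(1).$$

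**Proof.** Choose integers $\lceil d\omega\rceil=k_1<\cdots<k_N=\lfloor n/\omega\rfloor$ with $k_{j+1}\le(1+\Lambda^{-4})k_j$ and $N\le C\Lambda^5$. By (4.5), restricting the maximum of $U_k$ to this grid changes it by more than $r_n$ with probability $O(NL^6\Lambda^{-6})=o(1)$. The same holds for the supremum of $V(\log t)$ over $d\omega\le t\le n/\omega$, which is distributed as $M_n$.

On the grid we use Lindeberg's replacement method (cf. Chatterjee (2006)). Let $\chi$ be smooth with $1_{(-\infty,0]}\le\chi\le1_{(-\infty,1]}$. In

$$\mathrm E\prod_{j=1}^N\chi\big((d+U_{k_j}-u)/r_n\big),$$

replace the errors one at a time by standard normal variables. Each $U_k$ is affine in the $i$th error. The slope is independent of that error and has third absolute moment at most $Ch_{k,i}^{3/2}$. Taylor's formula and (4.3) bound the total change by

$$CN^2r_n^{-3}\sum_{j=1}^N\sum_ih_{k_j,i}^{3/2}\le CN^3L^3\omega^{-1/2}=o(1).$$

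We may thus take $\varepsilon_i=W(i)-W(i-1)$, in which case $U_k+D_k=I_2(\mathbf P_k)$. By (4.3) and Lemma 4.2(iii),

$$\mathrm E\big(d+U_{k_j}-V(\log k_j)\big)^2\le Cd\omega^{-1/2}.$$

All $N$ differences are therefore at most $r_n$ in absolute value with probability $1-O(NL^2\omega^{-1/2})$. □

**Lemma 4.5.** *Uniformly in $u\ge d+\sqrt{dL}$,*

$$P\{M_n\le u-Cr_n\}^2-o(1)\le P\{T_n\le u\}\le P\{M_n\le u+Cr_n\}^2+o(1).$$

*Also, $T_{n,k}=d+o_P(\sqrt{dL})$ uniformly over $k$ with $\min(k,n-k)\in\mathcal X$.*

**Proof.** Let $\tilde U_k$ and $\tilde D_k$ be computed from the errors in reverse order. Then

$$T_{n,k}=d+U_k+D_k+(\tilde U_{n-k}-\tilde U_n)+(\tilde D_{n-k}-\tilde D_n).$$

Consider $k\le n/2$. For $k\in\mathcal X$, (4.6) and Lemma 4.3 show that both $T_{n,k}-d$ and $U_k$ are uniformly $o_P(\sqrt{dL})$. These indices do not reach the level $u-r_n$, with probability tending to one.

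The other indices lie in $[d\omega,n/\omega]$. For them, (4.5) and Lemma 4.3 give $T_{n,k}=d+U_k+o_P(r_n)$ uniformly. The range $k>n/2$ is symmetric. The maxima of $U_k$ and of $\tilde U_k$ over $[d\omega,n/\omega]$ are independent and identically distributed, so Lemma 4.4 completes the proof. □

## 5. Extremes of the stationary process

We now let the dimension $d$ and the level $u$ vary together. Write

$$\rho=\frac ud,\qquad\theta=\frac{1-1/\rho}2,\qquad z=\frac{u-d}{\sqrt d},\qquad\Psi=P\{\chi_d^2>u\}.$$

A sequence $(d,u)$ is *admissible* if $z\to\infty$, $\rho\to\rho_*\in[1,\infty]$, and $d$ is either constant or tends to infinity. If $\rho_*<\infty$, then necessarily $d\to\infty$. In this section constants may depend on the sequence. Let $q$ be any sequence with

$$q\sim(16\rho\theta^4d^2)^{-1}.$$

Then $q\to0$. This is clear if $\rho_*=\infty$, and otherwise follows from $\theta^2d=z^2/(4\rho^2)$.

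We follow the scheme of Albin (1990) and Albin and Choi (2010). It consists of a conditional local limit, a bound on distant exceedances and a discretization estimate. Each of these must here be proved with $d$ varying.

The $\chi_d^2$ density $\psi_d$ satisfies

$$\frac{\psi_d(u+y/\theta)}{\psi_d(u)}=\frac{e^{-y}}{1+w}\exp\Big\{\frac d2[\log(1+w)-w]\Big\},\qquad w=\frac{2y}{z\sqrt d}.\tag{5.1}$$

The ratio is at most $e^{-y}$ for $y\ge0$, and it equals $e^{-y}(1+o(1))$ for $y=o(z)$. In particular, $\Psi\sim\psi_d(u)/\theta$. Since

$$\frac1{\theta(u-d)}=\frac2{z^2}+\frac2{z\sqrt d},$$

we obtain the following *shift property*. If $y=o(z)$, replacing $u$ by $u+y/\theta$ multiplies $\Psi$ by $e^{-y}(1+o(1))$, and it multiplies $\rho$, $\theta$ and $z$ by $1+o(1)$.

Let $P^*$ denote probability conditional on $V(0)>u$, and put

$$\mathcal E_n=\theta(V(0)-u),\qquad Z^{(n)}(t)=\theta(V(qt)-V(0)).$$

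Under $P^*$, the density of $\mathcal E_n$ converges to $e^{-y}$ and is bounded by $Ce^{-y}$.

We need two representations of $V$. Let $\mathbf f(y)=e^{-y/2}(\phi_0(e^{-y}),\ldots,\phi_p(e^{-y}))^T$ and $\mathbf f_0=\mathbf f(0)$, so that $|\mathbf f_0|=d$. Then $\mathbf X(s)=\int_{-\infty}^s\mathbf f(s-r)\,\mathrm dB(r)$ for a two-sided Brownian motion $B$.

The span of the coordinates of $\mathbf f$ is closed under differentiation, so $\mathbf f'=-\mathbf A\mathbf f$ for some matrix $\mathbf A$. Integrating $(\mathbf f\mathbf f^T)'$ over $(0,\infty)$ gives $\mathbf A+\mathbf A^T=\mathbf f_0\mathbf f_0^T$. Hence $\mathrm d\mathbf X=-\mathbf A\mathbf X\,\mathrm ds+\mathbf f_0\,\mathrm dB$, and Itô's formula yields

$$\mathrm dV=\big(d^2-(\mathbf f_0^T\mathbf X)^2\big)\,\mathrm ds+2\mathbf f_0^T\mathbf X\,\mathrm dB.\tag{5.2}$$

Next, $\mathbf X(h)=\boldsymbol\Phi\mathbf X(0)+\boldsymbol\xi$, where $\boldsymbol\Phi=e^{-\mathbf Ah}$. The vector $\boldsymbol\xi$ is independent of $\mathbf X(0)$ and has covariance $\mathbf I-\boldsymbol\Phi\boldsymbol\Phi^T=\int_0^h\mathbf f\mathbf f^T$. Let $c_i$ be the singular values of $\boldsymbol\Phi$, and put $s_i^2=1-c_i^2$. With independent standard normal $x_i$ and $N_i$,

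$$(V(0),V(h))\stackrel{\mathcal D}=\Big(\sum x_i^2,\ \sum(c_ix_i+s_iN_i)^2\Big),\qquad\sum s_i^2=\nu(h).\tag{5.3}$$

In particular, this pair is exchangeable.

**Lemma 5.1.** *Along an admissible sequence, the finite-dimensional distributions of $(\mathcal E_n,Z^{(n)})$ under $P^*$ converge to those of $(\mathcal E,Z)$, where $Z$ is independent of $\mathcal E$ and is given as follows.*

(i) *If $1<\rho_*<\infty$, then $Z=Z_{\rho_*}$.*

(ii) *If $\rho_*=\infty$, then $Z(t)=\zeta B(t)-\zeta^2t/2$. Here $\zeta$ is independent of $B$, $\mathrm E\zeta^2=1$ and $P\{\zeta=0\}=0$.*

(iii) *If $\rho_*=1$, then $Z(t)=\sqrt2B_{1/4}(t/\pi^2)-\sqrt t/\pi$.*

**Proof.** We realize $P^*$ by drawing $V(0)$ from its conditional law, independently of $B$, and setting

$$\mathbf X(0)=\sqrt\kappa\,\mathbf G,\qquad\mathbf G=\int_{-\infty}^0\mathbf f(-r)\,\mathrm dB(r),\qquad\kappa=V(0)/|\mathbf G|^2.$$

Note that $V(0)/u=1+2\mathcal E_n/(z\sqrt d)$. In each case $Z^{(n)}(t)$ will be a functional of $B$ up to $o_P(1)$, which gives the asserted independence.

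Put $B_d(\tau)=d\cdot B(\tau/d^2)$ and $g_d(y)=d^{-2}\mathbf f_0^T\mathbf f(y/d^2)$. By (5.2),

$$Z^{(n)}(t)=2\theta\int_0^{d^2qt}Y\,\mathrm dB_d+\theta\int_0^{d^2qt}(1-Y^2)\,\mathrm d\tau,\qquad Y=\sqrt\kappa\,Y^-+Y^+.\tag{5.4}$$

Here $Y^-(\tau)$ and $Y^+(\tau)$ are the integrals of $g_d(\tau-x)$ with respect to $B_d$ over $(-\infty,0]$ and $(0,\tau]$.

The Mehler–Heine formula (Szegő (1975), Theorem 8.1.1) states that the standard Legendre polynomials satisfy $P_j(\cos(v/j))\to J_0(v)$, locally uniformly in $v$. Since $|P_j|\le1$, it gives

$$g_d(y)=\frac{e^{-y/(2d^2)}}{d^2}\sum_{j<d}(2j+1)P_j(2e^{-y/d^2}-1)\to\int_0^12vJ_0(2v\sqrt y)\,\mathrm dv=g(y)$$

as $d\to\infty$. Moreover $\int_0^\infty g_d^2=1$ and $\int_0^\infty g^2=2\int_0^\infty J_1^2(v)v^{-1}\mathrm dv=1$. Hence $g_d\to g$ in $L^2(0,\infty)$.

(i) Here $\kappa\to\rho_*$ in probability. Expand (5.4) as a polynomial in $\sqrt\kappa$, and realize all $B_d$ as one Brownian motion. By the Itô isometry, each coefficient converges in probability to the corresponding expression with $g$ in place of $g_d$.

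(ii) Here $\theta\to1/2$, $d^2q\sim1/\rho\to0$ and $\kappa/\rho=O_P(1)$. The family $\{g_d\}$ is relatively compact in $L^2$. Therefore $Y^-(\tau)-Y^-(0)$ and $Y^+(\tau)$ tend to zero in mean square as $\tau\to0$, uniformly in $d$. With $\zeta_n=\sqrt d\,Y^-(0)/|\mathbf G|$, (5.4) becomes

$$Z^{(n)}(t)=\zeta_n\frac{B_d(d^2qt)}{\sqrt{d^2q}}-\frac{\zeta_n^2t}2+o_P(1).$$

The variable $\zeta_n$ is independent of the increments of $B$ after time 0 and is distributed as $\sqrt d\,G_1/|\mathbf G|$. This law is either fixed or converges to $N(0,1)$.

(iii) Here $\kappa=\rho(1+O_P(d^{-1/2}))$, and $\rho-1=z/\sqrt d$. Thus $\kappa-1=2\theta(1+o_P(1))$. Lemma 4.2(ii) gives $\theta^2\nu(qt)\to\sqrt t/(2\pi)$. Let $V^0$ be the stationary process that corresponds to $\kappa=1$. With $h=qt$,

$$Z^{(n)}(t)=\theta(V^0(h)-V^0(0))-\theta(\kappa-1)\mathbf G^T(\mathbf I-\boldsymbol\Phi^T\boldsymbol\Phi)\mathbf G+2\theta(\sqrt\kappa-1)\boldsymbol\xi^T\boldsymbol\Phi\mathbf G.$$

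We have $\mathbf G^T(\mathbf I-\boldsymbol\Phi^T\boldsymbol\Phi)\mathbf G=\nu(h)+O_P(\sqrt{\nu(h)})$ and $\boldsymbol\xi^T\boldsymbol\Phi\mathbf G=O_P(\sqrt{\nu(h)})$. The last two terms together therefore tend to $-\sqrt t/\pi$.

Any linear combination of values of the first term is a centered Gaussian quadratic form whose eigenvalues are $O(\theta)=o(1)$. By (4.4), the increments of that term have variance $4\theta^2\nu(q|t-s|)\to(2/\pi)\sqrt{|t-s|}$. Lyapunov's central limit theorem gives (iii). □

**Lemma 5.2.** *Along an admissible sequence, eventually*

$$P^*\{V(h)>u\}\le C(1+\rho\theta^2)^{-\nu(h)/2}\qquad(h>0),\tag{5.5}$$

$$\mathrm E^*|Z^{(n)}(t)|^8\le Ct^2\qquad(0\le t\le1).\tag{5.6}$$

**Proof.** In (5.3), the conditional expectation of $e^{\theta(V(h)-V(0))/2}$ given $\mathbf x$ is

$$m(\mathbf x)=\prod_i(1-\theta s_i^2)^{-1/2}\exp\Big\{-\frac{\theta(1-\theta)s_i^2x_i^2}{2(1-\theta s_i^2)}\Big\}.$$

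This function decreases along rays, and $P\{|\mathbf G|^2\le d\}\ge1/2$. Its average over any sphere $|\mathbf x|^2=v\ge u$ is therefore at most

$$2\mathrm Em(\sqrt\rho\,\mathbf G)=2\prod_i(1+\rho\theta^2s_i^2)^{-1/2}\le2(1+\rho\theta^2)^{-\nu(h)/2}.$$

We used $\rho-1=2\rho\theta$ and the concavity of the logarithm. Since $\mathrm E^*e^{\mathcal E_n/2}\le C$, Markov's inequality gives (5.5).

For (5.6), condition on $V(0)=\lambda d$. Write $\mathbf x=\sqrt\lambda\,\hat{\mathbf x}$ with $\hat{\mathbf x}=\sqrt d\,\mathbf G/|\mathbf G|$, and let $\nu=\nu(qt)$. Then $V(qt)-V(0)$ is distributed as

$$-(\lambda-1)\nu-\lambda\sum s_i^2(\hat x_i^2-1)+2\sqrt\lambda\sum c_is_i\hat x_iN_i+\sum s_i^2(N_i^2-1).$$

The first sum is the conditional expectation of $\sum s_i^2(G_i^2-1)$ given $\hat{\mathbf x}$. Its $L^8$ norm is thus at most $C(\sum s_i^4)^{1/2}\le C\min(\nu,\sqrt\nu)$. The whole expression has $L^8$ norm at most

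$$(\lambda-1)\nu+C\lambda\min(\nu,\sqrt\nu)+C\sqrt{\lambda\nu}.$$

Eventually $\lambda-1\le(\rho-1)(1+\mathcal E_n)$ and $\lambda\le\rho(1+\mathcal E_n)$. Treating the cases $\rho\ge2$ and $\rho<2$ separately, we find that the conditional $L^8$ norm of $Z^{(n)}(t)$ is at most

$$C(1+\mathcal E_n)\big(\rho\theta^2\nu+\sqrt{\rho\theta^2\nu}\big).$$

In the same two cases, the two bounds on $\nu$ in Lemma 4.2(i) give $\rho\theta^2\nu(qt)\le C\sqrt t$. This proves (5.6). □

**Lemma 5.3.** *Let $(d,u)$ be admissible, $1\le\ell\le z^6$ and $\delta>0$ fixed. Then*

$$\lim_{M\to\infty}\limsup_{n\to\infty}P^*\{V(j\delta q)>u\text{ for some }j\text{ with }M\le j\delta\le\ell/q\}=0.$$

**Proof.** By Lemma 4.2(ii) and monotonicity, there are $h_0>0$ and an integer $M_1\ge64$ such that

$$\nu(h)\ge\tfrac12d\sqrt{\min(h,h_0)}\qquad\text{if }h\ge M_1/d^2\text{ and }d\text{ is large}.$$

If $\rho_*<\infty$, then (5.5) gives, for $t\ge M$ and $M$ large,

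$$P^*\{V(qt)>u\}\le Ce^{-c\sqrt t}+Ce^{-cz^2}.\tag{5.7}$$

Since $\ell/q\le Cz^{10}$, a union bound proves the claim.

Now let $\rho_*=\infty$. We first show that the grid points $h\ge M_1/d^2$ contribute $o(1)$. If $d\to\infty$, group them by the integer part $m$ of $d^2h$. Each group has $O(\rho)$ points, and $\theta\ge1/4$. By (5.5), the total contribution is at most

$$C\rho\sum_{m\ge M_1}(\rho/16)^{-\sqrt m/4}+C\rho^7d^5(\rho/16)^{-cd}\to0.$$

If $d$ is constant, then $\max_ic_i\le c_*<1$ for all $h\ge M_1/d^2$, because $\int_0^h\mathbf f\mathbf f^T$ is positive definite and increasing. By (5.3),

$$P\{V(0)+V(h)>2u\}\le P\{(1+c_*)\chi^2_{2d}>2u\}\le e^{-cu}\Psi.$$

This suffices, as the number of grid points is polynomial in $u$.

For $Mq\le h\le M_1/d^2$ we use a martingale of the kind employed by Robbins and Siegmund (1970). By (5.2), $\exp\{(V(h)-V(Mq)-d^2(h-Mq))/2\}$ is a positive local martingale for $h\ge Mq$. The maximal inequality bounds the probability of an exceedance in this range by

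$$\mathrm E^*\min\big\{1,e^{(M_1+V(Mq)-u)/2}\big\}\to\mathrm E\min\big\{1,e^{M_1/2+\mathcal E+Z(M)}\big\}.$$

The limit tends to zero as $M\to\infty$, since $Z(M)\to-\infty$ almost surely. □

**Lemma 5.4.** *Proposition 2.1 holds. Moreover, if $(d,u)$ is admissible and $1\le\ell\le z^6$, then*

$$P\Big\{\sup_{0\le s\le\ell}V(s)>u\Big\}\sim F(\rho_*)\,\ell\Psi/q.\tag{5.8}$$

**Proof.** Fix $\delta>0$ and let $m=\lfloor\ell/(\delta q)\rfloor$, which tends to infinity. Splitting according to the last exceedance and using Lemmas 5.1 and 5.3, we get

$$P\Big\{\max_{0\le j\le m}V(j\delta q)>u\Big\}=\Psi\sum_{i=0}^mP^*\{V(j\delta q)\le u,\ 1\le j\le i\}=\frac{\ell\Psi}q\big(F_\delta[Z]+o(1)\big).\tag{5.9}$$

Now let $\delta\le1$, $\delta_i=2^{-i}\delta$ and $v_i=u-\delta_i^{1/16}/\theta$. Suppose that $V(0)\le v_0$ and $\sup_{[0,\delta q]}V>u$. Then there is a smallest $i\ge1$ such that $V(j\delta_iq)>v_i$ for some $j<2^i$. This $j$ is odd, and $V((j-1)\delta_iq)\le v_{i-1}$.

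By exchangeability, and (5.6) applied at the level $u-1/\theta$,

$$P\{V(0)\le v_{i-1},\,V(\delta_iq)>v_i\}=P\{V(0)>v_i,\,V(\delta_iq)\le v_{i-1}\}\le C\Psi\delta_i^{2}\delta_i^{-1/2}.$$

Multiplying by $2^i$ and summing gives

$$P\Big\{V(0)\le v_0,\ \sup_{[0,\delta q]}V>u\Big\}\le C\Psi\delta^{3/2}.$$

Let $\underline F$ and $\overline F$ be the lower and upper limits of the left side of (5.8) divided by $\ell\Psi/q$. Applying (5.9) at the levels $u$ and $v_0$, and using the shift property, we obtain

$$F_\delta[Z]\le\underline F\le\overline F\le\exp(\delta^{1/16})F_\delta[Z]+C\sqrt\delta.$$

The first inequality holds for all $\delta>0$, and the last for $\delta\le1$. Hence $\lim_{\delta\downarrow0}F_\delta[Z]$ exists, is finite and equals $\underline F=\overline F$. If $\rho_*<\infty$, it is positive, because (5.7) gives

$$1-\delta F_\delta[Z]\le C\sum_{j\ge1}e^{-c\sqrt{j\delta}}<1\qquad\text{for large }\delta.$$

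If $\rho_*=1$, the limit is $\mathcal H_{1/2}/\pi^2$ by (2.2). If $\rho_*=\infty$, conditioning on $\zeta$ gives

$$F_\delta[Z]=\mathrm E\Big(\frac{\zeta^2}2F_{\zeta^2\delta/2}[\sqrt2B(t)-t]\Big).$$

The function $\delta\mapsto F_\delta[\sqrt2B(t)-t]$ is bounded, since it is at most $1/\delta$ and tends to $\mathcal H_1=1$ at zero. By dominated convergence the limit is $1/2$.

It remains to prove continuity. Let $\rho^{(j)}\in(1,\infty)$ converge to $\rho_*\in[1,\infty]$. Take $\ell=1$, $u=\rho^{(j)}d_j$ and $q=(16\rho\theta^4d_j^2)^{-1}$. Choose $d_j\ge j$ so large that $z\ge j$ and the normalized probability is within $1/j$ of $F(\rho^{(j)})$. The resulting sequence is admissible, so (5.8) gives $F(\rho^{(j)})\to F(\rho_*)$. □

## 6. Proofs of the theorems and corollaries

For $\rho>1$ we have $(1-1/\rho)^2/2\le\rho-1-\log\rho\le(\rho-1)^2/2$ and $\rho-1-\log\rho\ge c\min\{\rho-1,(\rho-1)^2\}$. For large $n$ it follows that

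$$2\sqrt{dL}\le(\rho_n-1)d\le C(\sqrt{dL}+L),\qquad\tfrac14\le a_n^2d\le4L.\tag{6.1}$$

In particular, $a_nr_n\to0$. Since $\gamma_d$ is of exact order $\sqrt d$, the logarithm in the definition of $b_n$ is $O(\log L)$.

**Proof of Theorem 2.1, sufficiency.** By passing to subsequences we may assume that $(d,\rho_nd)$ is admissible; by (6.1), its value of $z$ is at least $2\sqrt L$. Let $x_n\to x$ and $u=(x_n+b_n)/a_n$. This level is a shift of $\rho_nd$ by

$$y=x_n/2+\log(2F(\rho_n)a_n^3d\gamma_d)=O(\log L)=o(z).$$

The definition of $\rho_n$ gives $\psi_d(\rho_nd)=\gamma_d/(\rho_nd\Lambda)$. By the shift property, $u-d\sim(\rho_n-1)d$ and

$$F(\rho_n)\frac\Psi q\sim F(\rho_n)\,\rho_na_n^4d^2\cdot\frac2{a_n}\cdot\frac{\gamma_d}{\rho_nd\Lambda}\,e^{-y}\sim\frac{e^{-x/2}}\Lambda.$$

Lemma 5.4 thus yields

$$P\Big\{\sup_{0\le s\le\ell}V(s)>u\Big\}\sim\ell e^{-x/2}/\Lambda\qquad(1\le\ell\le2L^3).\tag{6.2}$$

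Since $a_nr_n\to0$, this remains true if $u$ is changed by $O(r_n)$.

Divide $[0,\Lambda-2L^2]$ into blocks of length $L^3$, each preceded by a gap of length $L^2$, and a remainder shorter than $2L^3$. By (6.2), the probability of an exceedance in the gaps or the remainder is $o(1)$.

On a block starting at $s_0$, put $V'(s)=d+I_2(\mathbf J\Pi_s\mathbf J)$, where $\mathbf J$ is multiplication by the indicator of $(e^{s_0-L^2},\infty)$. The processes $V'$ on different blocks are independent and identically distributed. They satisfy the same modulus bound (4.5) as $V$, and Lemma 4.2(i) gives

$$\|V(s)-V'(s)\|_6\le C(d-\nu(L^2))^{1/2}\le C\sqrt d\,\omega^{-1/4}.$$

Using a grid of mesh $\Lambda^{-4}$, we see that $\sup|V-V'|>r_n$ on a given block has probability at most

$$CL^9\Lambda^4(\Lambda^{-6}+\omega^{-3/2})=o(1/\Lambda).$$

There are $(1+o(1))\Lambda/L^3$ blocks. On each of them, $V'$ exceeds $u\pm r_n$ with probability $(1+o(1))L^3e^{-x/2}/\Lambda$. Hence $P\{M_n\le u\}\to\exp(-e^{-x/2})$. This holds for every sequence $x_n\to x$, so Lemma 4.5 gives (2.4). □

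**Proof of Theorem 2.1, necessity.** Let $d=\lceil\sqrt n\rceil$. Then $(x+b_n)/a_n-d\sim2\sqrt{dL}$ for every $x$, so (2.4) implies

$$P\{T_n>d+3\sqrt{dL}\}\to0.\tag{6.3}$$

The orthonormal discrete Chebyshev polynomial of degree $j$ on $\{1,\ldots,k\}$ has squared endpoint value

$$\frac{(2j+1)\,((k-1)!)^2}{(k+j)!\,(k-j-1)!}$$

(see Szegő (1975), Section 2.8). The sum over $j<d$ telescopes to

$$h_{k,k}=1-\prod_{j<d}\Big(1-\frac{2j+1}{k+j}\Big)\ge1-e^{-d^2/(2k)}.$$

Let $n/4\le k\le n/2$. Since $h_{n,k}\to0$ by (4.2), we have $\mathbf R_k(k,k)\ge1/2$ for large $n$. Write

$$T_{n,k}=\mathbf R_k(k,k)\varepsilon_k^2+2\varepsilon_kS_k+T_k'.$$

Here $T_k'\ge0$ is the value of $T_{n,k}$ with $\varepsilon_k$ set to zero, $\mathrm ES_k^2\le1$, and $(S_k,T_k')$ is independent of $\varepsilon_k$. If $|S_k|\le2$ and $|\varepsilon_k|\ge16$, then $T_n\ge\varepsilon_k^2/4+T_k'$.

Let $v_n\to\infty$ and $t_n$ satisfy $v_n/4+t_n>d+3\sqrt{dL}$. Suppose that each event $A_k=\{|S_k|\le2,\ T_k'\ge t_n\}$ has probability at least $1/2$. Put $\mu=\sum_kP\{\varepsilon_k^2>v_n\}$. The number of indices for which $A_k\cap\{\varepsilon_k^2>v_n\}$ occurs has mean at least $\mu/2$ and second moment at most $\mu+\mu^2$. It is thus positive with probability at least $\mu/(4+4\mu)$. By (6.3),

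$$nP\{\varepsilon_1^2>v_n\}\to0.\tag{6.4}$$

We apply this twice. The choice $t_n=0$, $v_n=8d$ gives $P\{|\varepsilon_1|>x\}=o(x^{-4})$, and hence $\mathrm E|\varepsilon_1|^3<\infty$.

Next, $\mathrm ET_k'\ge d-1$, and the off-diagonal part of $T_k'$ has variance at most $2d$. By the von Bahr–Esseen inequality and (4.3), the centered diagonal part has absolute moment of order $3/2$ at most $C\sum_i\mathbf R_k(i,i)^{3/2}\le C\sqrt d$. We may therefore take $t_n=d-\sqrt{dL}$ and $v_n=20\sqrt{dL}$.

For this choice $v_n^4/(\log\log v_n)^2\sim20^4n$ and $v_{n+1}/v_n\to1$. By monotonicity of the tail, (6.4) implies (2.3). □

**Proof of Theorem 2.2.** Let $f$ be a polynomial of degree at most $p$ with $\sum_{i\le k}f^2(i)=1$. Since $\min_{i\le k}|f(i)|\le k^{-1/2}$, (4.1) and the Cauchy–Schwarz inequality give

$$|f(k)|+\sum_{i<k}|f(i+1)-f(i)|\le Cd\sqrt{k^{-1}\log2k}.$$

Summation by parts and (2.5) now show that $|\mathbf P_k\mathbf e|+|\tilde{\mathbf P}_k\mathbf e|=O_P(1)\,dk^{-\Delta/2}$, uniformly in $k$. Let $T^0_{n,k}$ be computed from the normal variables $N_{i,n}$. Then, uniformly in $k$,

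$$\big|T_{n,k}^{1/2}-(T^0_{n,k})^{1/2}\big|\le|\mathbf R_k\mathbf e|=O_P(1)\,d\min(k,n-k)^{-\Delta/2}.$$

As $d=o(\sqrt L)$, we have $a_n\to1$ and $b_n\sim2L$. If $\min(k,n-k)\le d\omega$, Lemma 4.5 gives $T^0_{n,k}=o_P(L)$, and hence $T_{n,k}=o_P(L)$, uniformly. These indices are negligible for both statistics. For the other indices, $T_{n,k}-T^0_{n,k}=O_P(L\omega^{-\Delta/2})=o_P(1)$ uniformly. The result follows from Theorem 2.1 for normal errors. □

**Proof of Corollary 2.1.** If $d$ is fixed, then $a_n\to1$, $F(\rho_n)\to1/2$ and $\rho_nd=2L+d+d\log(2L/d)+o(1)$. Therefore

$$b_n/a_n=\rho_nd+2\log(d\gamma_d)+o(1)=2L+d\log L-2\log(\Gamma(d/2)/d)+o(1).$$

Since $L=\log\log n+o(1)$, this proves (i).

In case (ii), both $\rho_n-1$ and $a_n$ equal $2\sqrt{L/d}\,(1+O(\sqrt{L/d}))$. Also $\gamma_d\sim\sqrt{d/(4\pi)}$ and $F(\rho_n)\to\mathcal H_{1/2}/\pi^2$. Hence

$$2\sqrt{L/d}\,(b_n/a_n-d)=4L+2\log\big(8\mathcal H_{1/2}\pi^{-5/2}L^{3/2}\big)+o(1),$$

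which proves (ii). □

**Proof of Corollary 2.2.** The estimator $\hat s_n^2$ is unbiased with variance $O(1/n)$. By (2.4) and (6.1), $a_nT_n=O_P(\sqrt{dL}+L)$. Since $dL/n=(d/n)\log\log(n/d)\to0$, we get $a_n(T_n^*-T_n)=o_P(1)$. □

## References

Albin, J.M.P. (1990). On extremal theory for stationary processes. *Ann. Probab.* **18** 92–128.

Albin, J.M.P. and Choi, H. (2010). A new proof of an old result by Pickands. *Electron. Commun. Probab.* **15** 339–345.

Albin, J.M.P. and Jarušková, D. (2003). On a test statistic for linear trend. *Extremes* **6** 247–258.

Aue, A., Horváth, L. and Hušková, M. (2009). Extreme value theory for stochastic integrals of Legendre polynomials. *J. Multivariate Anal.* **100** 1029–1043.

Aue, A., Horváth, L. and Hušková, M. (2012). Segmenting mean-nonstationary time series via trending regressions. *J. Econometrics* **168** 367–381.

Aue, A., Horváth, L., Hušková, M. and Kokoszka, P. (2008). Testing for changes in polynomial regression. *Bernoulli* **14** 637–660.

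Boniece, B.C., Horváth, L. and Jacobs, P.M. (2022). Change point detection in high dimensional data with U-statistics. arXiv:2207.08933.

Chan, J., Horváth, L. and Hušková, M. (2013). Darling–Erdős limit results for change-point detection in panel data. *J. Statist. Plann. Inference* **143** 955–970.

Chatterjee, S. (2006). A generalization of the Lindeberg principle. *Ann. Probab.* **34** 2061–2076.

Csörgő, M. and Horváth, L. (1997). *Limit Theorems in Change-Point Analysis.* Wiley.

Darling, D.A. and Erdős, P. (1956). A limit theorem for the maximum of normalized sums of independent random variables. *Duke Math. J.* **23** 143–155.

Dierickx, G. and Einmahl, U. (2018). A general Darling–Erdős theorem in Euclidean space. *J. Theoret. Probab.* **31**. arXiv:1608.04549.

Einmahl, U. (1989). The Darling–Erdős theorem for sums of i.i.d. random variables. *Probab. Theory Related Fields* **82** 241–257.

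Gupta, A. and Seo, M.H. (2023). Robust inference on infinite and growing dimensional time-series regression. *Econometrica* **91**. arXiv:1911.08637.

Gupta, A. and Seo, M.H. (2025). Optimal break tests for large linear time series models. arXiv:2510.12262.

Jarušková, D. (1998). Testing appearance of linear trend. *J. Statist. Plann. Inference* **70** 263–276.

Jarušková, D. (1999). Testing appearance of polynomial trend. *Extremes* **2** 25–37.

Jirak, M. (2012). Change-point analysis in increasing dimension. *J. Multivariate Anal.* **111** 136–159.

MacNeill, I.B. (1978). Properties of sequences of partial sums of polynomial regression residuals with applications to tests for change of regression at unknown times. *Ann. Statist.* **6** 422–433.

Robbins, H. and Siegmund, D. (1970). Boundary crossing probabilities for the Wiener process and sample sums. *Ann. Math. Statist.* **41** 1410–1429.

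Szegő, G. (1975). *Orthogonal Polynomials*, 4th ed. Amer. Math. Soc.
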